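\documentclass[11pt,twoside,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\allowdisplaybreaks

\def\rr{{\mathbb R}}
\def\rn{{\mathbb R^n}}
\def\zz{{\mathbb Z}}
\def\nn{{\mathbb N}}
\def\cs{{\mathcal S}}
\def\cg{{\mathcal G}}
\def\cl{{\mathcal L}}
\def\ls{\lesssim}
\def\gs{\gtrsim}
\def\loc{{\rm loc}}
\def\F{F^\alpha_{p,q}}
\def\Xint#1{\mathchoice
{\XXint\displaystyle\textstyle{#1}}{\XXint\textstyle\scriptstyle{#1}}%
{\XXint\scriptstyle\scriptscriptstyle{#1}}%
{\XXint\scriptscriptstyle\scriptscriptstyle{#1}}\!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}
\vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\def\dashint{\Xint-}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

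\begin{document}

\title{\bf\Large The Exact Range of the Littlewood-Paley Characterizations
of Triebel-Lizorkin Spaces via Averages on Balls
\footnotetext{\hspace{-0.35cm} 2020 {\it Mathematics Subject Classification}.
Primary 46E35; Secondary 42B25, 42B35.
\endgraf {\it Key words and phrases.} Triebel-Lizorkin space, ball average,
Lusin-area function, $g$-function, $g_\lambda^*$-function, local means.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1.2cm}

\begin{center}
\begin{minipage}{13cm}
{\small {\bf Abstract}\quad Let $p\in(0,\infty)$, $q,r\in(0,\infty]$ and
$\tau:=\min\{p,q\}$, and let $B_tf(x)$ be the mean of $f$ over the ball
$B(x,t)\subset\rn$. This article proves that the Lusin-area function built from
the local $L^r$ means of $f-B_tf$ characterizes the locally integrable elements
of $F^\alpha_{p,q}(\rn)$ if and only if
$$\max\Big\{0,\ \frac n\tau-\frac nr,\ \frac n\tau-n-1\Big\}<\alpha<2.$$
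Necessary and sufficient conditions, all endpoints included, are also found for
the $g$-function, for the $g_\lambda^*$-function and for ball averages of higher
order. For $p,q>1$ this answers two questions of Chang, Liu, Yang and Yuan. For
small $\tau$, ball averages turn out to work up to exactly one derivative below
the classical threshold $n/\tau-n$. The main tool is a local inequality which
bounds smooth means of $f$ by $L^\theta$ means of $f-B_tf$ with $\theta<1$.}
\end{minipage}
\end{center}

\section{Introduction}\label{s1}

Describing smoothness without derivatives is a basic problem in the theory of
function spaces, since such descriptions make sense on metric measure spaces.
In 2012, Alabern et al. \cite{amv} characterized the Sobolev spaces
$W^{\alpha,p}(\rn)$, with $\alpha\in(0,2)$ and $p\in(1,\infty)$, by a square
function of $f-B_tf$, where
$$B_tf(x):=\dashint_{B(x,t)}f(y)\,dy:=\frac1{|B(x,t)|}\int_{B(x,t)}f(y)\,dy.$$
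Yang et al. \cite{yyz} passed to the Triebel-Lizorkin spaces with $p,q>1$. Dai
et al. \cite{dgyy} reached every order $\alpha\in(0,2\ell)$, $\ell\in\nn$, by
means of
$$B_{\ell,t}f:=-\frac2{\binom{2\ell}\ell}\sum_{i=1}^\ell(-1)^i
\binom{2\ell}{\ell-i}B_{it}f,$$
which is $B_tf$ when $\ell=1$. These results concern $g$-functions.

Chang et al. \cite{clyy} studied the corresponding Lusin-area and
$g_\lambda^*$-functions for $p,q>1$. When $p<q$, their characterizations with
inner exponent $q$ require $\alpha\in(n/p-n/q,1)$. In \cite[Remark 1.9]{clyy}
they asked whether $\alpha\in[1,2)$ can be allowed and whether $n/p-n/q$ is the
right lower bound. For $q=2$, Dai et al. \cite{dlyy} answered both questions,
except at the endpoint $\alpha=n/p-n/2$. Later work includes the weighted
anisotropic versions of Liu et al. \cite{lyy}, the treatment of several other
means by Fan and Zhao \cite{fz}, and Sato's area function characterization of
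$H^1$ Sobolev spaces with $n/2<\alpha<n$ in \cite{sato}.

The purpose of this article is to determine all $p\in(0,\infty)$,
$q\in(0,\infty]$ and $\alpha\in\rr$ for which these characterizations hold.

Some notation is needed first. We write $\cs(\rn)$ for the Schwartz class,
$\cs'(\rn)$ for its dual, $\widehat\eta(\xi):=\int\eta(x)e^{-{\rm i}x\cdot\xi}dx$,
$\eta_t:=t^{-n}\eta(\cdot/t)$ and $\|\cdot\|_p:=\|\cdot\|_{L^p(\rn)}$. Infinite
exponents always mean (essential) suprema. Choose $\varphi^0\in\cs(\rn)$ whose
Fourier transform is $1$ for $|\xi|\le5/4$ and $0$ for $|\xi|\ge3/2$, and put
$\varphi^k:=(\varphi^0)_{2^{-k}}-(\varphi^0)_{2^{1-k}}$ for $k\in\nn$.

\begin{definition}\label{d1}
Let $\alpha\in\rr$, $p\in(0,\infty)$ and $q\in(0,\infty]$.

(i) The \emph{Triebel-Lizorkin space} $\F(\rn)$ consists of those
$f\in\cs'(\rn)$ for which
$$\|f\|_{\F}:=\bigg\|\bigg[\sum_{k=0}^\infty2^{k\alpha q}
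|\varphi^k*f|^q\bigg]^{1/q}\bigg\|_p<\infty$$
(see \cite{t83,t92}). If $f\in L^1_\loc(\rn)$ does not extend to a tempered
distribution, we put $\|f\|_{\F}:=\infty$.

(ii) An operator $T$ \emph{characterizes} $\F(\rn)$ if there is a constant $C$
such that, for all $f\in L^1_\loc(\rn)$,
\begin{equation}\label{equiv}
C^{-1}\|f\|_{\F}\le\|f\|_p+\|Tf\|_p\le C\|f\|_{\F},
\end{equation}
infinite values being allowed.
\end{definition}

Local integrability is needed to form $B_tf$. If $\alpha>n\max\{0,1/p-1\}$, then
every element of $\F(\rn)$ is locally integrable (see \cite{t83}), so that
\eqref{equiv} describes the whole space.

From now on, $\ell\in\nn$ is fixed, and
$$D_tf:=f-B_{\ell,t}f,\qquad\tau:=\min\{p,q\}.$$
For a measurable function $u$, let
$$[u]_r(x,t):=\bigg[\dashint_{B(x,t)}|u(y)|^r\,dy\bigg]^{1/r}
\quad\text{if }r\in(0,\infty],\qquad[u]_0(x,t):=|u(x)|.$$
For $r\in[0,\infty]$, define
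$$S_rf(x):=\bigg\{\int_0^1t^{-\alpha q}\,[D_tf]_r(x,t)^q\,\frac{dt}t\bigg\}^{1/q}.$$
This is the \emph{Lusin-area function} when $r>0$, while $\cg:=S_0$ is the
\emph{$g$-function}. For $q<\infty$, the \emph{$g_\lambda^*$-function} is
$$\cg_\lambda^*f(x):=\bigg\{\int_0^1t^{-\alpha q}\int_\rn
\Big(\frac t{t+|x-y|}\Big)^{\lambda n}|D_tf(y)|^q\,
\frac{dy\,dt}{t^{n+1}}\bigg\}^{1/q}.$$

The following three theorems are our main results.

\begin{theorem}\label{tS}
Let $\alpha\in\rr$, $p\in(0,\infty)$ and $q,r\in(0,\infty]$. Then $S_r$
characterizes $\F(\rn)$ if and only if
\begin{equation}\label{cS}
\max\Big\{0,\ \frac n\tau-\frac nr,\ \frac n\tau-n-1\Big\}<\alpha<2\ell.
\end{equation}
\end{theorem}

\begin{theorem}\label{tG}
Let $\alpha\in\rr$, $p\in(0,\infty)$ and $q\in(0,\infty]$. Then $\cg$
characterizes $\F(\rn)$ if and only if
\begin{equation}\label{cG}
\max\Big\{0,\ \frac n\tau-n-\frac1q,\ \frac n\tau-n-1\Big\}<\alpha<2\ell.
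\end{equation}
\end{theorem}

\begin{theorem}\label{tL}
Let $\alpha\in\rr$ and $p,q,\lambda\in(0,\infty)$. Then $\cg_\lambda^*$
characterizes $\F(\rn)$ if and only if
$$\lambda>\frac q\tau\qquad\text{and}\qquad
\max\Big\{\frac n\tau-\frac nq,\ \frac n\tau-n-1\Big\}<\alpha<2\ell.$$
\end{theorem}

In every excluded case, \eqref{equiv} fails already on $\cs(\rn)$.

\begin{remark}\label{r1}
(i) Let $\ell=1$ and $1<p<q=r$. Then \eqref{cS} reads $n/p-n/q<\alpha<2$. Hence
Theorems \ref{tS} and \ref{tL} answer both questions of \cite[Remark 1.9]{clyy}.
They also show that the norm equivalence fails at the endpoint left open in
\cite[Theorem 1.2]{dlyy}, and that the range of $\lambda$ in
\cite[Theorem 1.8(i)]{clyy} cannot be enlarged.

(ii) In \cite[Theorem 1.5]{clyy}, the characterization by $S_r$ is stated for all
$p>1$, $r\in[1,q)$ and $\alpha\in(0,2)$. Its proof uses the vector-valued maximal
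inequality in $L^{p/r}(\rn)$ and therefore needs $r<p$. By Theorem \ref{tS}, the
statement must be supplemented with $\alpha>n/p-n/r$.

(iii) For $r\ge1$, the lower bound in \eqref{cS} is the one familiar from the
characterizations by oscillations and by means of differences (see \cite{s89} and
\cite[Section 3.5]{t92}). The upper estimate in \eqref{equiv} is then closely
related to those results, because $D_t$ annihilates polynomials of degree less
than $2\ell$. For differences with $r=\infty$, the necessity of $\alpha>n/q$ is
due to Christ and Seeger \cite{cs}.

(iv) The main novelty lies in the range $\tau<1$, where we know of no earlier
characterization of this kind. The usual restriction there, for instance for
$L^1$ means of differences, is $\alpha>n/\tau-n$. If $r\le n/(n+1)$ in Theorem
\ref{tS}, or $q\le1$ in Theorem \ref{tG}, it is replaced by
$\alpha>\max\{0,n/\tau-n-1\}$. The gain reflects the fact that the characteristic
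function of a ball has bounded variation. The obstruction is a first derivative
of the Dirac measure: its ball averages live on spheres, so that $L^r$ means with
$r<1$ do not detect them.
\end{remark}

Section \ref{s2} contains the proofs. The main difficulty is the left inequality
in \eqref{equiv}. The argument in \cite{dgyy,clyy} bounds smooth means of $f$ by
the Hardy-Littlewood maximal function of $D_tf$, which does not suffice when
$\tau\le1$. Moreover, $D_tf$ is neither smooth nor band-limited, so that Peetre's
maximal inequality does not apply to it. We use instead that
$D_tf-D_{t/2}f$ is one derivative smoother than $f$ in $L^1$, and obtain a
recursive inequality which can be iterated for any locally integrable $f$ (Lemmas
\ref{l-step} and \ref{l-local}). Lowering an exponent by absorption is an idea
which goes back to \cite{fs72} and \cite[Chapter V]{st}, and our reproducing
formula is a variant of that of Rychkov \cite{ry}. For the necessity when $q<p$,
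we superpose many scales, following an idea of \cite{cs}; here this takes the form
of a transference to the torus (Lemma \ref{l-trans}). Section \ref{s3} records
some consequences.

We close with some conventions. We write $A\ls B$ if $A\le CB$ with $C$ depending
only on the fixed parameters and auxiliary functions, and $A\sim B$ if also
$B\ls A$. Let $s_+:=\max\{s,0\}$, let $\chi_E$ be the characteristic function of
$E$, and let $M_\theta u(x):=\sup_{B\ni x}(\dashint_B|u|^\theta)^{1/\theta}$, the
supremum being over balls. Finally, $J_k:=[2^{-k},2^{1-k})$.

\section{Proofs of Theorems \ref{tS}, \ref{tG} and \ref{tL}}\label{s2}

Throughout this section, $p\in(0,\infty)$, $q\in(0,\infty]$ and $r\in[0,\infty]$.
We put $\nu:=\min\{1,q,r\}$ if $r>0$ and $\nu:=\min\{1,q\}$ if $r=0$. The
$\nu$-th powers of $[\cdot]_r$ and of the $L^q$ quasi-norm are subadditive.

\subsection{Some Technical Lemmas}

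Let $\mu$ be a finite radial measure (even, if $n=1$) supported in
$\overline{B(0,R)}$ with $\widehat\mu(0)=0$. By the mean value property, its
convolution with the fundamental solution of $\Delta$ vanishes for $|x|>R$.
Repeating this, we obtain the following \emph{division property}: if
$\widehat\mu(\xi)=O(|\xi|^{2N})$ at the origin, then $\mu=\Delta^Nu$ for a radial
$u\in L^1(\rn)$ supported in $\overline{B(0,R)}$, and $u$ is smooth if $\mu$ is.

Write $B_{\ell,t}f=K_t*f$. Then $K$ is a linear combination of
$\chi_{B(0,i)}$, $1\le i\le\ell$, with non-zero coefficients.

\begin{lemma}\label{l-ker}
{\rm(i)} There is $E\in L^1(\rn)$, supported in $\overline{B(0,\ell)}$ and with
$\int E\ne0$, such that $D_tf=t^{2\ell}E_t*\Delta^\ell f$ for all
$f\in C^\infty(\rn)$ and $t>0$.

{\rm(ii)} Let $0<\delta\le t$ and
$\Sigma(t,\delta):=\bigcup_{i=1}^\ell\{z\in\rn:\,||z|-it|\le\delta\}$, so that
$|\Sigma(t,\delta)|\ls t^{n-1}\delta$. If $\eta\in L^1(\rn)$ is supported in
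$\overline{B(0,\delta)}$ and $\int\eta=0$, then
$$|K_t*\eta|\ls t^{-n}\|\eta\|_1\,\chi_{\Sigma(t,\delta)}
\qquad\text{and}\qquad\|K_t*\eta\|_1\ls\frac\delta t\|\eta\|_1.$$
\end{lemma}

\begin{proof}
As in \cite[Lemma 2.1]{dgyy}, the expansion of $\sin^{2\ell}$ in cosines gives
$$1-\widehat K(\xi)=\frac{4^\ell}{\binom{2\ell}\ell}\dashint_{B(0,1)}
\sin^{2\ell}\frac{y\cdot\xi}2\,dy.$$
Thus $|\xi|^{-2\ell}[1-\widehat K(\xi)]$ has a positive limit at $0$, and (i)
follows from the division property. If $z\notin\Sigma(t,\delta)$, then $K_t$ is
constant on $B(z,\delta)$, whence $K_t*\eta(z)=0$. Since $|K_t|\ls t^{-n}$, we
obtain (ii).
\end{proof}

Fix an integer $m$ with $2(m-\ell)>n/p$ and a radial $\phi\in C_c^\infty(B(0,1))$
with $\widehat\phi(\xi)=1+O(|\xi|^{2m})$ at the origin; a suitable polynomial in
$\Delta$ applied to a radial bump will do. By the division property,
$\phi_{1/2}-\phi_2=\Delta^m\omega$ with $\omega\in C_c^\infty(B(0,2))$. Put
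$$\psi:=\Delta^{m-\ell}\omega,\qquad\kappa:=\Delta^\ell\phi,\qquad
\Phi:=\phi_{1/2}*\phi.$$
Then $\int\psi=0$, $\int\Phi=1$ and
$\Phi-\Phi_2=\phi*(\phi_{1/2}-\phi_2)=\psi*\kappa$. For $k\ge0$, let
$$a_k:=\kappa_{2^{-k}}*f,\qquad P_kf:=\Phi_{2^{-k}}*f.$$
For every $f\in L^1_\loc(\rn)$ and $k\ge0$, we therefore have
\begin{equation}\label{rep}
f=P_kf+\sum_{j>k}\psi_{2^{-j}}*a_j,\qquad
\Delta^\ell P_kf=2^{2\ell k}\phi_{2^{-k-1}}*a_k.
\end{equation}
The series telescopes, and converges in $L^1_\loc(\rn)$ and almost everywhere.

The next lemma is a special case of the characterization by local means; see
\cite[Theorem 2.6]{u12}.

\begin{lemma}\label{l-means}
Let $\alpha<2\ell$ and $\theta\in(0,\tau)$. For $f\in\cs'(\rn)$, put
$$a_j^*(x):=\sup_{y\in\rn}\frac{|a_j(y)|}{(1+2^j|x-y|)^{n/\theta}},\qquad
\cl f:=\bigg[\int_0^1t^{-\alpha q}|\kappa_t*f|^q\,\frac{dt}t\bigg]^{1/q}.$$
Then, infinite values being allowed,
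\begin{align*}
\|f\|_{\F}&\sim\|\Phi*f\|_p+\|\cl f\|_p
\sim\|\Phi*f\|_p+\|\{2^{j\alpha}a_j\}_{j\ge1}\|_{L^p(\ell^q)}\\
&\sim\|\Phi*f\|_p+\|\{2^{j\alpha}a_j^*\}_{j\ge1}\|_{L^p(\ell^q)}.
\end{align*}
\end{lemma}

The discrete Hardy inequality and the Fefferman-Stein maximal inequality
\cite{fs71} show that, if $\gamma<\alpha$, $\theta\in(0,\tau)$ and $s\in(0,1]$,
then, for all sequences $\{u_j\}$ of measurable functions,
\begin{equation}\label{hardy}
\bigg\|\bigg\{2^{k\alpha}\Big(\sum_{j\ge k}
\big[2^{(j-k)\gamma}M_\theta u_j\big]^s\Big)^{1/s}\bigg\}_k\bigg\|_{L^p(\ell^q)}
\ls\|\{2^{j\alpha}u_j\}_j\|_{L^p(\ell^q)}.
\end{equation}
We shall use the dyadic pieces of $S_rf$, namely
$$G_k(x):=\bigg\{\int_{J_k}[D_tf]_r(x,t)^q\,\frac{dt}t\bigg\}^{1/q},\quad k\ge1,$$
for which $S_rf(x)\sim\|\{2^{k\alpha}G_k(x)\}_{k\ge1}\|_{\ell^q}$.

\subsection{Sufficiency}

We begin with the right inequality in \eqref{equiv}.

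\begin{lemma}\label{l-upper}
Assume \eqref{cS} if $r>0$, and \eqref{cG} if $r=0$. Then
$\|f\|_p+\|S_rf\|_p\ls\|f\|_{\F}$ for all $f\in L^1_\loc(\rn)\cap\F(\rn)$.
\end{lemma}

\begin{proof}
Choose $\theta\in(0,\tau)$ so close to $\tau$ that the maximum in \eqref{cS} or
\eqref{cG}, with $\theta$ in place of $\tau$, is a number $\gamma<\alpha$. Let
$b_j:=\psi_{2^{-j}}*a_j$. Then $|b_j|\ls a_j^*$. As $\alpha>0$, \eqref{rep} gives
$|f|\ls|\Phi*f|+\sup_{j\ge1}2^{j\alpha}a_j^*$ almost everywhere, so that
$\|f\|_p\ls\|f\|_{\F}$.

Since $a_j^*(y)\le(1+2^j|x-y|)^{n/\theta}a_j^*(x)$ for all $x,y$, we have
$a_j^*\ls M_\theta a_j^*$. Also, for $j\ge k$, $\rho\sim2^{-k}$ and
$v\in(0,\infty]$,
\begin{equation}\label{nik}
[a_j^*]_v(x,\rho)\ls2^{(j-k)n(1/\theta-1/v)_+}M_\theta a_j^*(x).
\end{equation}
For $v\le\theta$ this is the H\"older inequality, and for $v>\theta$ it follows
from $[u]_v\le[u]_\infty^{1-\theta/v}[u]_\theta^{\theta/v}$.

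Let $t\in J_k$, $k\ge1$. By \eqref{rep} and Lemma \ref{l-ker}(i), outside a null
set independent of $t$,
$$D_tf=(2^kt)^{2\ell}E_t*\phi_{2^{-k-1}}*a_k+\sum_{j>k}(b_j-K_t*b_j).$$
On $B(x,t)$ the first term is bounded by a multiple of $a_k^*(x)$. By
\eqref{nik}, or directly if $r=0$, we have
$[b_j]_r(x,t)\ls2^{(j-k)\gamma}M_\theta a_j^*(x)$. To estimate $K_t*b_j$, we use
Lemma \ref{l-ker}(ii) with $\eta=\psi_{2^{-j}}$ and $\delta=2^{1-j}$.

If $r>0$, let $v:=\max\{1,r\}$. The Young inequality and \eqref{nik} give
$$[K_t*b_j]_r(x,t)\le[K_t*b_j]_v(x,t)\ls2^{k-j}[a_j]_v(x,(\ell+2)t)
\ls2^{(j-k)\gamma}M_\theta a_j^*(x).$$
If $r=0$, let $v:=\max\{1,q\}$. For fixed $z$, the set of $t\in J_k$ with
$z\in\Sigma(t,2^{1-j})$ has $dt/t$-measure $O(2^{k-j})$, and it is empty when
$|z|>(2\ell+1)2^{-k}$. By the H\"older and Minkowski inequalities and
\eqref{nik},
$$\|K_t*b_j(x)\|_{L^q(J_k,dt/t)}\ls2^{(k-j)/v}[a_j]_1\big(x,(2\ell+1)2^{-k}\big)
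\ls2^{(j-k)\gamma}M_\theta a_j^*(x).$$
In both cases,
$G_k^\nu\ls\sum_{j\ge k}[2^{(j-k)\gamma}M_\theta a_j^*]^\nu$ almost everywhere.
Now \eqref{hardy} and Lemma \ref{l-means} complete the proof.
\end{proof}

The left inequality in \eqref{equiv} rests on the following recursive estimate.

\begin{lemma}\label{l-step}
Let $\sigma,\beta,\varepsilon\in(0,1)$. There are $k_0\in\nn$ and $C_0>0$ such
that, for all $f\in L^1_\loc(\rn)$, $k\ge0$ and $x\in\rn$,
\begin{equation}\label{step}
|a_k(x)|\le C_0d_k(x)+\varepsilon\sum_{j>k}2^{-(j-k)\beta}
B_{3\cdot2^{-k}}|a_j|(x),
\end{equation}
where
$$d_k(x):=\bigg[\int_{J_{k+k_0}\cup J_{k+k_0+1}}\dashint_{B(x,2^{-k})}
|D_tf(y)|^\sigma\,dy\,\frac{dt}t\bigg]^{1/\sigma}.$$
\end{lemma}

\begin{proof}
Replacing $f$ by $f(x+2^{-k}\cdot)$, we may assume $k=0$ and $x=0$. Let
$$X:=\sum_{j\ge1}2^{-j\beta}\dashint_{B(0,3)}|a_j(y)|\,dy.$$
This is finite, because $\int_{B(0,3)}|a_j|\le\|\kappa\|_1\int_{B(0,4)}|f|$. For
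$t\in(0,1/\ell]$, put
$$u^t:=D_tf-D_{t/2}f=(K_{t/2}-K_t)*f.$$
By Lemma \ref{l-ker}(i), for smooth $g$,
\begin{equation}\label{V}
D_tg-D_{t/2}g=c_0t^{2\ell}V_t*\Delta^\ell g,
\end{equation}
where $c_0:=(1-4^{-\ell})\int E\ne0$ and $V:=c_0^{-1}(E-4^{-\ell}E_{1/2})$. Note
that $\int V=1$ and that $V_t$ is supported in $\overline{B(0,1)}$.

\emph{Step 1.} We bound $a_0(0)$ by an $L^1$ norm of $u^t$. Let
$\varrho:=\phi-V_t*\phi$. Taking $g=\phi*f$ in \eqref{V}, we find that
$$a_0=c_0^{-1}t^{-2\ell}\phi*u^t+(\Delta^\ell\varrho)*f.$$
The function $\varrho$ is supported in $B(0,2)$, and it and each of its
derivatives are $O(t)$ uniformly. By \eqref{rep} with $k=1$,
$$(\Delta^\ell\varrho)*f=4^\ell(\varrho*\phi_{1/4})*a_1
+\sum_{j\ge2}\big[(\Delta^\ell\varrho)*\psi_{2^{-j}}\big]*a_j.$$
Since $\int\psi=0$, the kernel acting on $a_j$ is $O(t2^{-j})$, and it is
supported in $B(0,3)$. Hence $|(\Delta^\ell\varrho)*f(0)|\le C_1tX$. Fix $k_0$
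such that $2^{1-k_0}\le\min\{1/\ell,\varepsilon/(3C_1)\}$. Then
\begin{equation}\label{st1}
|a_0(0)|\le C_2\int_{B(0,1)}|u^t|+\frac\varepsilon3X,\qquad t\in J_{k_0},
\end{equation}
where $C_2$ depends on $k_0$.

\emph{Step 2.} We lower the exponent from $1$ to $\sigma$. For $t\in J_{k_0}$ and
an integer $N>k_0$, use \eqref{rep} and \eqref{V} to write $u^t=u_1+u_2$, where
$$u_1:=c_0(2^Nt)^{2\ell}V_t*\phi_{2^{-N-1}}*a_N,\qquad
u_2:=\sum_{j>N}(K_{t/2}-K_t)*\psi_{2^{-j}}*a_j.$$
All kernels here are supported in $B(0,2)$. By Lemma \ref{l-ker}(ii),
$$\int_{B(0,1)}|u_2|\ls\sum_{j>N}2^{k_0-j}\int_{B(0,3)}|a_j|
\ls2^{k_0}2^{-N(1-\beta)}X.$$
As $\beta<1$, we can fix $N$, independently of $f$ and $t$, such that
$2C_2\int_{B(0,1)}|u_2|\le\varepsilon X/3$. For this $N$, the kernel in $u_1$ is
bounded, so $|u_1|\le C_3X$ on $B(0,1)$. Considering separately the points where
$|u_1|\le|u_2|$ and those where $|u_1|>|u_2|$, we see that
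$$|u^t|\le2|u_2|+2|u_1|^{1-\sigma}|u^t|^\sigma.$$
Insert this into \eqref{st1}, use
$|u^t|^\sigma\le|D_tf|^\sigma+|D_{t/2}f|^\sigma$, and average over $t\in J_{k_0}$
with respect to $dt/t$. This yields
$$|a_0(0)|\le\frac{2\varepsilon}3X+C_4X^{1-\sigma}d_0(0)^\sigma
\le\varepsilon X+C_0d_0(0)$$
by the Young inequality for products, which proves \eqref{step}.
\end{proof}

We now iterate \eqref{step}.

\begin{lemma}\label{l-local}
Let $\theta\in(0,1)$ and $\gamma>n/\theta-n-1$. Then, for all
$f\in L^1_\loc(\rn)$, $k\ge0$ and $x\in\rn$,
\begin{equation}\label{local}
|a_k(x)|\ls\sum_{j>k}2^{(j-k)\gamma}\,[G_j]_\theta(x,8\cdot2^{-k}).
\end{equation}
\end{lemma}

\begin{proof}
Choose $0<\beta'<\beta<1$ with $n/\theta-n-\beta'\le\gamma$. We apply Lemma
\ref{l-step} with $\sigma:=\min\{\theta,\nu\}$ and
$\varepsilon:=2^{\beta-\beta'}-1$, and write $A_k:=B_{3\cdot2^{-k}}$.

If $k<j_1<\dots<j_{i-1}$, then $A_kA_{j_1}\cdots A_{j_{i-1}}$ is the convolution
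with a probability density which is bounded by $|B(0,3\cdot2^{-k})|^{-1}$ and
supported in $B(0,6\cdot2^{-k})$. On non-negative functions it is thus dominated
by $2^nB_{6\cdot2^{-k}}$, whatever $i$ is. The number of chains
$k<j_1<\dots<j_i=j$ is $\binom{j-k-1}{i-1}$, and
$$\sum_{i\ge1}\binom{j-k-1}{i-1}\varepsilon^i\le(1+\varepsilon)^{j-k}
=2^{(j-k)(\beta-\beta')}.$$
Therefore $L$ successive applications of \eqref{step} give
$$|a_k|\le C_0d_k+2^nC_0\sum_{j>k}2^{-(j-k)\beta'}B_{6\cdot2^{-k}}d_j
+2^n\sum_{j\ge k+L}2^{-(j-k)\beta'}B_{6\cdot2^{-k}}|a_j|.$$
Since $B_{6\cdot2^{-k}}|a_j|(x)\ls B_{7\cdot2^{-k}}|f|(x)<\infty$ uniformly in
$j\ge k$, the last sum tends to $0$ as $L\to\infty$. Hence
\begin{equation}\label{iter}
|a_k(x)|\ls d_k(x)+\sum_{j>k}2^{-(j-k)\beta'}B_{6\cdot2^{-k}}d_j(x).
\end{equation}

For $t\le2^{-j}$, the Fubini theorem and the H\"older inequality show that
$$\int_{B(y,2^{-j})}|D_tf|^\sigma\le\int_{B(y,2^{1-j})}[D_tf]_r(z,t)^\sigma\,dz;$$
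when $r=0$ this is trivial. As $\sigma\le\min\{q,\theta\}$, it follows that
$d_j(y)\ls[\widetilde G_j]_\theta(y,2^{1-j})$, where
$\widetilde G_j:=G_{j+k_0}+G_{j+k_0+1}$. Put
$Y_j:=[\widetilde G_j]_\theta(x,8\cdot2^{-k})$. For $j\ge k$, we then have
$$\sup_{B(x,6\cdot2^{-k})}d_j\ls2^{(j-k)n/\theta}Y_j\qquad\text{and}\qquad
B_{6\cdot2^{-k}}(d_j^\theta)(x)\ls Y_j^\theta,$$
the latter by the Fubini theorem. Thus $d_k(x)\ls Y_k$ and, since
$d_j=d_j^{1-\theta}d_j^\theta$,
$$B_{6\cdot2^{-k}}d_j(x)\ls2^{(j-k)(n/\theta-n)}Y_j.$$
Substituting this into \eqref{iter} and shifting the index, we obtain
\eqref{local}.
\end{proof}

\begin{lemma}\label{l-lower}
Let $(n/\tau-n-1)_+<\alpha<2\ell$. Then $\|f\|_{\F}\ls\|f\|_p+\|S_rf\|_p$ for all
$f\in L^1_\loc(\rn)$.
\end{lemma}

\begin{proof}
We may assume $A:=\|f\|_p+\|S_rf\|_p<\infty$. Choose
$\theta\in(0,\min\{1,\tau\})$ and $\gamma$ with $n/\theta-n-1<\gamma<\alpha$. By
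\eqref{local},
$$\widetilde a_k(x):=\sup_{|y-x|\le2^{1-k}}|a_k(y)|
\ls\sum_{j>k}2^{(j-k)\gamma}M_\theta G_j(x).$$
Moreover, $[G_j]_\theta(x,8\cdot2^{-k})\ls2^{kn/p}\|G_j\|_p
\ls2^{kn/p}2^{-j\alpha}A$. Hence \eqref{hardy} and \eqref{local} give
\begin{equation}\label{two}
\|\{2^{k\alpha}\widetilde a_k\}_{k\ge0}\|_{L^p(\ell^q)}\ls A
\qquad\text{and}\qquad\|a_k\|_\infty\ls2^{kn/p}A,\quad k\ge0.
\end{equation}
Let $g:=\Phi*f$. By \eqref{rep}, $|g|\ls|f|+\sum_{j\ge1}\widetilde a_j$ almost
everywhere. As $\alpha>0$, we get $\|g\|_p\ls A$. The assertion therefore follows
from Lemma \ref{l-means}, once we know that $f$ is tempered.

For $\eta\in\cs(\rn)$, we have
$\|\psi_{2^{-j}}*\eta\|_1\ls2^{-2j(m-\ell)}\|\Delta^{m-\ell}\eta\|_1$. By
\eqref{two} and the choice of $m$, the series
$f-g=\sum_{j\ge1}\psi_{2^{-j}}*a_j$ converges in $\cs'(\rn)$. If $p\ge1$, then
$g\in L^p(\rn)$ is tempered as well. If $p<1$, we show that $g$ is bounded, by
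the argument familiar for harmonic functions (see \cite{fs72}). Since
$\|\Delta^\ell g\|_\infty\ls\|a_0\|_\infty\ls A$, Lemma \ref{l-ker}(i) gives
$$|g(y)|\ls B_s|g|(y)+A,\qquad y\in\rn,\ s\in(0,1].$$
Fix $x$ and let $Z:=\sup_{y\in B(x,1)}(1-|y-x|)^{n/p}|g(y)|$, which is finite.
For $y\in B(x,1)$ and $s:=(1-|y-x|)/2$, we have $|g|\le s^{-n/p}Z$ on $B(y,s)$,
whence $B_s|g|(y)\ls s^{-n/p}Z^{1-p}A^p$. Thus $Z\ls Z^{1-p}A^p+A$, and so
$|g(x)|\le Z\ls A$. This proves Lemma \ref{l-lower}.
\end{proof}

\subsection{Necessity}

Fix $\zeta\in\cs(\rn)$ such that $\widehat\zeta$ is supported in $B(0,1/2)$ and
$|\zeta|\ge1$ on $[0,2\pi]^n$. For $k\in\nn$, let
$e_k(x):=\zeta(x)e^{{\rm i}2^kx_1}$. For finite sums,
\begin{equation}\label{lac}
\Big\|\sum_kc_ke_k\Big\|_{\F}=\|\zeta\|_p\|\{2^{k\alpha}c_k\}\|_{\ell^q},
\qquad\Big\|\sum_{k=1}^Ne_k\Big\|_p\gs N^{1/2}.
\end{equation}
The identity follows from Definition \ref{d1}. The inequality holds because the
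$L^p$ and $L^2$ norms of lacunary trigonometric polynomials are comparable (see
\cite[Chapter V, Theorem 8.20]{z}). Since $\widehat K$ vanishes at infinity,
there is also a constant $C_*$ such that
\begin{equation}\label{osc}
|D_te_k|\ge1/2\quad\text{on }[0,2\pi]^n\quad\text{whenever }t\ge C_*2^{-k}.
\end{equation}

\begin{lemma}\label{l-ends}
If \eqref{equiv} with $T=S_r$ holds on $\cs(\rn)$, then $0<\alpha<2\ell$.
\end{lemma}

\begin{proof}
If $\alpha<0$, or if $\alpha=0$ and $q=\infty$, then by \eqref{lac} the sums
$\sum_{k=1}^Ne_k$ are bounded in $\F(\rn)$ but not in $L^p(\rn)$. If $\alpha=0$
and $q<\infty$, then $\|e_k\|_{\F}\sim1$, while \eqref{osc} gives
$S_re_k\gs k^{1/q}$ on $[1,2]^n$ for large $k$. Hence $\alpha>0$.

By Lemma \ref{l-ker}(i), for $f\in\cs(\rn)$,
$$\lim_{t\to0}t^{-2\ell}[D_tf]_r(x,t)=\Big|\int E\Big|\,|\Delta^\ell f(x)|.$$
If $\alpha>2\ell$, or if $\alpha=2\ell$ and $q<\infty$, then $S_rf=\infty$
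wherever $\Delta^\ell f\ne0$. If $\alpha=2\ell$ and $q=\infty$, then
$S_rf\gs|\Delta^\ell f|$. In this case, let $f:=\sum_{k=1}^N2^{-2\ell k}e_k$.
Both $\|f\|_{\F}$ and $\|\Delta^\ell f-(-1)^\ell\sum_{k=1}^Ne_k\|_p$ are bounded
in $N$, so \eqref{lac} contradicts \eqref{equiv}. Hence $\alpha<2\ell$.
\end{proof}

A single bump function only detects conditions involving $n/p$. The next lemma
lets us replace $p$ by $q$. Let $Q:=[-1/2,1/2)^n$. For $q<\infty$ and a smooth
$\zz^n$-periodic function $H$, put
$$\|H\|_D^q:=\int_0^\infty\!\!\int_Qt^{-\alpha q}[D_tH]_r(x,t)^q\,\frac{dx\,dt}t,
\qquad
\|H\|_\kappa^q:=\int_0^\infty\!\!\int_Qt^{-\alpha q}|\kappa_t*H(x)|^q\,
\frac{dx\,dt}t.$$

\begin{lemma}\label{l-trans}
Let $q<\infty$ and $0<\alpha<2\ell$. If \eqref{equiv} with $T=S_r$ holds on
$\cs(\rn)$, then $\|H\|_D\sim\|H\|_\kappa$, with constants independent of $H$.
\end{lemma}

\begin{proof}
We treat two cases at once: $Uf(x,t)$, $T$ and $\|H\|$ stand either for
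$t^{-\alpha}[D_tf]_r(x,t)$, $S_r$ and $\|H\|_D$, or for
$t^{-\alpha}|\kappa_t*f(x)|$, $\cl$ and $\|H\|_\kappa$. In both cases $(Uf)^\nu$
is subadditive in $f$, and
\begin{equation}\label{U}
Uf(x,t)\ls t^{-\alpha}\min\Big\{\sup_{B(x,(\ell+1)t)}|f|,\
t^{2\ell}\|\Delta^\ell f\|_\infty\Big\}.
\end{equation}
Fix a non-zero $\eta\in C_c^\infty(\rn)$. For integers $R\ge2$ and $N\ge1$, put
$$H^i(x):=R^{-i\alpha}H(R^ix),\qquad f_N:=\eta\sum_{i=1}^NH^i,\qquad
I_i:=[R^{-i-1/2},R^{-i+1/2}).$$
Then $UH^i(x,t)=UH(R^ix,R^it)$. Below, $C_H$ does not depend on $R$ or $N$, and
$C_{H,R}$ does not depend on $N$. With $c:=\min\{\alpha,2\ell-\alpha\}>0$,
\eqref{U} gives
$$U(\eta H^i)(x,t)\le C_H\min\{R^it,(R^it)^{-1}\}^c.$$
Consequently, the integral of $(Uf_N)^q\,dt/t$ over
$(0,1)\setminus\bigcup_{i=1}^NI_i$ is at most $C_{H,R}$. For $t\in I_i$ with
$1\le i\le N$, the same bound and \eqref{U} give
$$U(f_N-\eta H^i)(x,t)\le C_HR^{-c/2},\qquad
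U\big([\eta-\eta(x)]H^i\big)(x,t)\le C_Ht(R^it)^{-\alpha}\le C_{H,R}R^{-i},$$
and hence
$$\big|Uf_N(x,t)^\nu-|\eta(x)|^\nu\,UH(R^ix,R^it)^\nu\big|
\le C_HR^{-c\nu/2}+C_{H,R}R^{-i\nu}.$$
Let $\Theta_R(x):=\int_{R^{-1/2}}^{R^{1/2}}UH(x,t)^q\,dt/t$, a bounded periodic
function. By the Minkowski inequality in $L^{q/\nu}(dt/t)$, for all $x$,
$$\bigg|\big[N^{-1/q}Tf_N(x)\big]^\nu-|\eta(x)|^\nu
\Big[\frac1N\sum_{i=1}^N\Theta_R(R^ix)\Big]^{\nu/q}\bigg|
\le C_H\frac{(\log R)^{\nu/q}}{R^{c\nu/2}}+\frac{C_{H,R}}{N^{\nu/q}}.$$
The map $x\mapsto Rx$ is ergodic on $\rn/\zz^n$. By the Birkhoff theorem, the
averages above converge boundedly and almost everywhere to $\int_Q\Theta_R$ as
$N\to\infty$, and this number increases to $\|H\|^q<\infty$ as $R\to\infty$. All
$Tf_N$ are supported in one compact set. Therefore
$$\lim_{R\to\infty}\limsup_{N\to\infty}N^{-1/q}\|Tf_N\|_p
=\lim_{R\to\infty}\liminf_{N\to\infty}N^{-1/q}\|Tf_N\|_p=\|\eta\|_p\|H\|.$$
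By the assumption and Lemma \ref{l-means},
$\|f_N\|_p+\|S_rf_N\|_p\sim\|\Phi*f_N\|_p+\|\cl f_N\|_p$. Since
$\|f_N\|_p+\|\Phi*f_N\|_p\le C_H$, dividing by $N^{1/q}$ and passing to these
limits proves the lemma.
\end{proof}

\begin{lemma}\label{l-nec}
Suppose that \eqref{equiv} with $T=S_r$ holds on $\cs(\rn)$. Then \eqref{cS}
holds if $r>0$, and \eqref{cG} holds if $r=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{l-ends}, $0<\alpha<2\ell$. Let $t_0:=1/(4\ell+8)$ and let
$\delta\in(0,t_0)$ be small. Given $h\in C_c^\infty(B(0,1))$ with $\int h=0$, put
$h^\delta:=h(\cdot/\delta)$ and $H^\delta:=\sum_{z\in\zz^n}h^\delta(\cdot-z)$.
Define
\begin{align*}
\mathcal D&:=\|h^\delta\|_p+\|S_rh^\delta\|_p,&
\mathcal N&:=\|\Phi*h^\delta\|_p+\|\cl h^\delta\|_p&&\text{if }p\le q,\\
\mathcal D&:=\|H^\delta\|_D,&\mathcal N&:=\|H^\delta\|_\kappa&&\text{if }q<p.
\end{align*}
By Lemmas \ref{l-means} and \ref{l-trans}, $\mathcal D\sim\mathcal N$ uniformly
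in $\delta$. For $t\le t_0$, the integrands formed from $H^\delta$ and from
$h^\delta$ agree on $Q$, and the latter vanish outside $Q$. So, in both cases, the
contributions of $t\le t_0$ to $\mathcal D$ and $\mathcal N$ are the
$L^\tau(\rn)$ quasi-norms of $S_rh^\delta$ and $\cl h^\delta$ with $t$ restricted
to $(0,t_0]$.

For $s\ge0$, let
$$w_s(x):=\delta^{-\alpha}(1+|x|/\delta)^{-\alpha-s},\qquad
\Lambda(s):=\|w_s\|_{L^\tau(B(0,1))}.$$
As $\delta\to0$,
$$\Lambda(s)\sim\begin{cases}\delta^{n/\tau-\alpha}&\text{if }\alpha+s>n/\tau,\\
\delta^s[\log(1/\delta)]^{1/\tau}&\text{if }\alpha+s=n/\tau,\\
\delta^s&\text{if }\alpha+s<n/\tau.\end{cases}$$
The same holds if $B(0,1)$ is replaced by another fixed ball centered at $0$, or
by a set $\{x\in\Gamma:\,C\delta<|x|<c\}$, where $\Gamma$ is a fixed open cone
with vertex $0$. We always have $\delta^s\ls\Lambda(s)$. Also, if
$\alpha+s\le n/\tau$ and $s'>s$, then $\Lambda(s')/\Lambda(s)\to0$. Hence:
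\begin{equation}\label{princ}
\text{if $\Lambda(s)\ls\Lambda(s')$ for some $s'>s$, then $\alpha>n/\tau-s$.}
\end{equation}

\emph{Step 1.} Let $s:=n/r$ if $r>0$ and $s:=n+1/q$ if $r=0$. We show that
$\alpha>n/\tau-s$. Take an integer $L>s$ and $h:=\partial_1^Lh_0$, where
$h_0\in C_c^\infty(B(0,1))$ is chosen so that $\int_{\{y_1>0\}}h\ne0$. Then
$$|\kappa_t*h^\delta|\ls\min\{(t/\delta)^{2\ell},(\delta/t)^L\}\,
\chi_{B(0,t+\delta)},$$
so that $\cl h^\delta\ls w_L\chi_{B(0,2)}$. Moreover,
$\|\Phi*h^\delta\|_p\ls\delta^L$ and $|\kappa_t*H^\delta|\ls(\delta/t)^L$ for all
$t$. Thus $\mathcal N\ls\Lambda(L)+\delta^L\ls\Lambda(L)$. By \eqref{princ}, it
suffices to show that $\mathcal D\gs\Lambda(s)$.

Let $r>0$, $\delta<|x|<t_0/4$ and $2|x|<t<4|x|$. Then
$B(0,\delta)\subset B(x,t)$ and, by Lemma \ref{l-ker}(ii),
$D_th^\delta=h^\delta$ on $B(0,\delta)$. Hence
$[D_th^\delta]_r(x,t)\gs(\delta/|x|)^{n/r}$, which gives
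$\mathcal D\gs\Lambda(n/r)$.

Let $r=0$. Suppose that $x$ lies in a narrow cone around the positive
$x_1$-axis, $C\delta<|x|<t_0/2$ and $|t-|x||<c\delta$, with $C$ large and $c$
small. Then $h^\delta(x)=0$ and $B_{it}h^\delta(x)=0$ for $i\ge2$. The set
$B(x/\delta,t/\delta)\cap B(0,1)$ differs from $\{y_1>0\}\cap B(0,1)$ by a set
whose measure is as small as we wish. Therefore
$$|D_th^\delta(x)|\sim\Big(\frac\delta t\Big)^n
\bigg|\int_{B(x/\delta,t/\delta)}h\bigg|\gs\Big(\frac\delta{|x|}\Big)^n.$$
These $t$ form a set of $dt/t$-measure comparable to $\delta/|x|$, which gives
$\mathcal D\gs\Lambda(n+1/q)$.

\emph{Step 2.} We show that $\alpha>n/\tau-n-1$. Suppose not. Then
$\tau<n/(n+1)$, since $\alpha>0$. By Step 1, either $0<r<n/(n+1)$, or $r=0$ and
$q<1$. Take $h:=\partial_1\phi$. Then
$$\kappa_t*h^\delta(x)=(\delta/t)^{n+1}
\big[(\partial_1\kappa)*\phi_{\delta/t}\big](x/t).$$
Choose $z_0\ne0$ with $\partial_1\kappa(z_0)\ne0$. The last factor is bounded
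away from zero when $x/t$ is near $z_0$ and $\delta/t$ is small. For $x$ in a
narrow cone around $z_0$ with $C\delta<|x|<c$, this happens on a set of
$t\sim|x|$, $t\le t_0$, whose $dt/t$-measure is bounded below. Thus
$\mathcal N\gs\Lambda(n+1)$. By \eqref{princ}, we reach a contradiction once we
prove that
\begin{equation}\label{small}
\mathcal D\ls\Lambda(s')\quad\text{for some }s'>n+1.
\end{equation}

Note that $[D_th^\delta]_r(x,t)=0$ for $|x|\ge(\ell+1)t+\delta$, and that
$[D_th^\delta]_r(x,t)\ls(t/\delta)^{2\ell}$ for $t\le2\delta$. For $t>2\delta$,
Lemma \ref{l-ker}(ii) gives
$$|D_th^\delta|\ls\chi_{B(0,\delta)}+(\delta/t)^n\chi_{\Sigma(t,\delta)}.$$
If $r>0$, this implies $[D_th^\delta]_r(x,t)\ls(\delta/t)^{s_1}$ with
$s_1:=\min\{n/r,n+1/r\}$. If $r=0$, put $s_1:=n+1/q$ and observe that the
$t>2\delta$ with $x\in\Sigma(t,\delta)$ satisfy $t\sim|x|$ and form a set of
$dt/t$-measure $O(\delta/|x|)$. In both cases $s_1>n+1$ and
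$$S_rh^\delta\ls w_{s_1}\chi_{B(0,\ell+2)}.$$
If $p\le q$, then $\|h^\delta\|_p\sim\delta^{n/\tau}$ with $n/\tau>n+1$, and
\eqref{small} follows.

If $q<p$, it remains to bound the contribution of $t>t_0$ to $\|H^\delta\|_D$.
Let $v:=\max\{q,r\}<n/(n+1)$. By periodicity, the H\"older inequality and the
Fubini theorem,
$$\|[D_tH^\delta]_r(\cdot,t)\|_{L^q(Q)}\le\|D_tH^\delta\|_{L^v(Q)}
\ls\delta^{n/v}+\|K_t*H^\delta\|_{L^v(Q)}.$$
The function $K_t*H^\delta$ is the periodization of $K_t*h^\delta$. By Lemma
\ref{l-ker}(ii), its $L^1(Q)$ norm is $O(\delta^{n+1}/t)$, and its support in $Q$
has measure $O(\min\{1,t^{n-1}\delta\})$. Since $1/v-1>1/n$, the H\"older
inequality yields
$$\|K_t*H^\delta\|_{L^v(Q)}\ls\delta^{n+1}t^{-1}(t^{n-1}\delta)^{1/n}
\ls\delta^{n+1+1/n},\qquad t>t_0.$$
As $\alpha>0$, the contribution of $t>t_0$ is
$O(\delta^{n/v}+\delta^{n+1+1/n})$. Both exponents exceed $n+1$. This proves
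\eqref{small}, and with it Lemma \ref{l-nec}.
\end{proof}

\subsection{Conclusion of the Proofs}

\begin{proof}[Proof of Theorems \ref{tS} and \ref{tG}]
Each of \eqref{cS} and \eqref{cG} implies the hypothesis of Lemma \ref{l-lower}.
The sufficiency thus follows from Lemmas \ref{l-upper} and \ref{l-lower}. The
necessity is Lemma \ref{l-nec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tL}]
We use the change of aperture inequality. For a measurable function $W$ on
$\rn\times(0,1)$ and $b\ge1$, let
$$\mathcal A_bW(x):=\bigg[\int_0^1\dashint_{B(x,bt)}|W(y,t)|^q\,dy\,
\frac{dt}t\bigg]^{1/q}.$$
Then $\|\mathcal A_bW\|_p\ls b^{n(1/\tau-1/q)}\|\mathcal A_1W\|_p$. For $p,q>1$,
see \cite[Lemma 2.1(ii)]{clyy}. The general case follows by applying that result
to $|W|^s$ with the exponents $p/s$ and $q/s$, where $0<s<\tau$.

Take $W(y,t):=t^{-\alpha}D_tf(y)$, so that $\mathcal A_1W=S_qf$. Splitting $\rn$
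into dyadic annuli, we have
$$(S_qf)^q\ls(\cg_\lambda^*f)^q\ls\sum_{k\ge0}2^{-kn(\lambda-1)}
(\mathcal A_{2^k}W)^q.$$
Hence
$$\|\cg_\lambda^*f\|_p^\tau\ls\sum_{k\ge0}2^{-kn(\lambda-1)\tau/q}
\|\mathcal A_{2^k}W\|_p^\tau
\ls\sum_{k\ge0}2^{kn(1-\lambda\tau/q)}\|S_qf\|_p^\tau.$$
If $\lambda>q/\tau$, then $\|\cg_\lambda^*f\|_p\sim\|S_qf\|_p$, and the assertion
is Theorem \ref{tS} with $r=q$.

It remains to show that $\lambda>q/\tau=\max\{q/p,1\}$ whenever \eqref{equiv}
with $T=\cg_\lambda^*$ holds on $\cs(\rn)$. For a fixed large $k$, \eqref{osc}
shows that $\cg_\lambda^*e_k(x)$ is at least a positive multiple of
$(1+|x|)^{-\lambda n/q}$. So $\lambda>q/p$. Using \eqref{osc} for
$C_*2^{-k}\le t\le C_*2^{1-k}$, we also find that, for all large $k$,
$$[\cg_\lambda^*e_k(x)]^q\gs2^{k\alpha q}\int_{|z|<2^{k-1}/C_*}
(1+|z|)^{-\lambda n}\,dz,\qquad x\in[1,2]^n.$$
Since $\|e_k\|_{\F}\sim2^{k\alpha}$, these integrals are bounded in $k$, so
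$\lambda>1$. The proof of Theorem \ref{tL} is complete.
\end{proof}

\section{Further Remarks}\label{s3}

In this section, we specialize the main results to $q=\infty$ and to $q=2$.

\subsection{Pointwise Characterizations}

For $\ell=1$ and $p>1$, \cite[Theorem 1.10]{clyy} characterizes
$F^\alpha_{p,\infty}(\rn)$ by two inequalities of Haj{\l}asz type, the first for
$\alpha\in(0,2)$ and the second for $\alpha\in(n/p,1)$. The exact ranges are as
follows.

\begin{corollary}
Let $\alpha\in\rr$ and $p\in(0,\infty)$. For $f\in L^1_\loc(\rn)$, consider the
measurable functions $g:\rn\to[0,\infty]$ satisfying one of the conditions

{\rm(i)} $|D_tf(x)|\le t^\alpha g(x)$ for almost every $(x,t)$ with $0<t<1$;

{\rm(ii)} $|D_tf(y)|\le t^\alpha g(x)$ for almost every $(x,y,t)$ with
$|x-y|<t<1$.

\noindent With {\rm(i)}, the equivalence
$\|f\|_{F^\alpha_{p,\infty}}\sim\|f\|_p+\inf_g\|g\|_p$ holds on $L^1_\loc(\rn)$ if
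and only if $n(1/p-1)_+<\alpha<2\ell$. With {\rm(ii)}, it holds if and only if
$n/p<\alpha<2\ell$.
\end{corollary}

\begin{proof}
Let $q=\infty$. By the Fubini theorem, (i) means $\cg f\le g$ almost everywhere,
and (ii) means $S_\infty f\le g$ almost everywhere. Apply Theorems \ref{tG} and
\ref{tS}.
\end{proof}

\subsection{Hardy-Sobolev Spaces}

The space $F^1_{p,2}(\rn)$ is the Sobolev space $W^{1,p}(\rn)$ when $p>1$, and the
local Hardy-Sobolev space when $p\le1$. By Theorem \ref{tG}, the truncated square
function of Alabern et al. \cite{amv},
$$\bigg[\int_0^1|f-B_tf|^2\,\frac{dt}{t^3}\bigg]^{1/2},$$
characterizes it in the sense of Definition \ref{d1} exactly when
$p>2n/(2n+3)$. By Theorem \ref{tS}, the associated area function with $r=2$ does
so exactly when $p>2n/(n+2)$.

\begin{remark}
The case $p=\infty$ is not treated in this article. The proofs also use the
convolution structure of $\rn$, so they make no assertion about spaces of
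homogeneous type.
\end{remark}

\end{document}
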